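\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Subtensor Selection and Paving in the Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n\times n$ matrix has a submatrix of side of order $\eps^2n$ whose spectral norm is smaller by the factor $\eps$, and a zero-diagonal matrix can be paved by $O(\eps^{-2})$ such blocks. We determine the corresponding orders for tensors of every order $p\ge3$. Every $n\times\cdots\times n$ tensor has a subtensor of side $c(\eps^2n\log n)^{1/(p-1)}$ whose spectral norm is smaller by the factor $\eps$. If the tensor is zero-diagonal, the subtensor can be taken principal, and the tensor can be paved by $O\big(n/(\eps^2n\log n)^{1/(p-1)}\big)$ blocks. These bounds are optimal up to constant factors, even for symmetric tensors, for all $\eps$ between $n^{-1/2+\gamma}$ and a constant, where $\gamma>0$ is fixed. The upper bounds rest on an estimate without logarithmic loss for random restrictions of an arbitrary tensor from which the large entries have been removed. The lower bounds rest on an estimate without logarithmic loss for a pruned sparse random tensor.
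\end{abstract}

{\small\textbf{Mathematics Subject Classification:} 15A69, 15A60, 46B07, 05D40}

\section{Introduction}

Selecting rows and columns shrinks a matrix while keeping the meaning of its coordinates. How far a good selection can lower the spectral norm is a basic question, shared by matrix approximation and the Kadison--Singer problem. For matrices the orders of magnitude are known, and they can be reached with interlacing polynomials. Multiway data and polynomials of higher degree lead to the same question for tensors. There the spectral norm is no longer a root of the characteristic polynomial of a matrix, and the matrix methods do not apply directly. This paper answers the question for tensors of every order.

\subsection{Subtensor Selection and Paving}

Write $[n]=\{1,\dots,n\}$. A tensor of order $p$ is a real array $\T=(T_e)_{e\in[n]^p}$. Its \emph{spectral norm}, also called the injective norm, is
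\[
\|\T\|:=\max_{\|\x_1\|=\dots=\|\x_p\|=1}\T(\x_1,\dots,\x_p),\qquad
\T(\x_1,\dots,\x_p):=\sum_{e\in[n]^p}T_e\prod_{j=1}^p\x_j(e_j).
\]
For $S_1,\dots,S_p\subset[n]$, let $\T[S_1,\dots,S_p]$ be the restriction of $\T$ to $S_1\times\dots\times S_p$, and put $\T[S]:=\T[S,\dots,S]$. We call $\T$ \emph{zero-diagonal} if $T_e=0$ whenever two indices of $e$ coincide.

\begin{problem}[Subtensor Selection]\label{pr1}
Given $\T$ and $\eps>0$, find sets $S_1,\dots,S_p$ of the largest possible common size such that $\|\T[S_1,\dots,S_p]\|\le\eps\|\T\|$.
\end{problem}

\begin{problem}[Paving]\label{pr2}
Determine the least number $r_p(n,\eps)$ such that, for every zero-diagonal $\T$, the set $[n]$ can be partitioned into at most $r_p(n,\eps)$ blocks $S$ with $\|\T[S]\|\le\eps\|\T\|$.
\end{problem}

For $p=2$, Problem \ref{pr1} is the submatrix selection case of the generalized column and row selection problem of Cai, Xu and Xu \cite{CXX}. Problem \ref{pr2} is then Anderson's paving problem \cite{And}.

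\subsection{Contributions}

Fix $p\ge3$ and $0<\gamma<1/2$. Throughout, $c$ and $C$ denote positive constants that depend only on $p$ and $\gamma$, and $n\ge n_0(p,\gamma)$. Both problems are governed by the quantity
\[
m_p(n,\eps):=(\eps^2n\log n)^{1/(p-1)}.
\]

\subsubsection{Subtensor Selection}

\begin{theorem}\label{thm:select}
Let $n^{-1/2+\gamma}\le\eps\le1$, and let $\T$ be a tensor of order $p$ with $\|\T\|\le1$.
\begin{enumerate}
\item[\rm(i)] If $\T$ is zero-diagonal, there is a set $S$ with $|S|\ge c\,m_p(n,\eps)$ and $\|\T[S]\|\le\eps$.
\item[\rm(ii)] For arbitrary $\T$, there are disjoint sets $S_1,\dots,S_p$ of a common size at least $c\,m_p(n,\eps)$ with $\|\T[S_1,\dots,S_p]\|\le\eps$.
\end{enumerate}
\end{theorem}

A single tensor shows that neither part can be improved.

\begin{theorem}\label{thm:lower}
There is $\eps_p>0$, depending only on $p$, with the following property. For $n^{-1/2+\gamma}\le\eps\le\eps_p$ there is a symmetric zero-diagonal tensor $\T$ with $\|\T\|\le1$ such that $\T[S_1,\dots,S_p]$ has an entry of modulus $2\eps$ whenever $\min_j|S_j|\ge C\,m_p(n,\eps)$.
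\end{theorem}

\begin{remark}
Equivalently, let $n^\gamma\le m\le c(n\log n)^{1/(p-1)}$. In the worst case over $\|\T\|\le1$, the smallest norm of an $m\times\dots\times m$ subtensor is of order
\[
\sqrt{m^{p-1}/(n\log n)} .
\]
For matrices the order is $\sqrt{m/n}$. Thus the logarithm is a gain, and it appears only for $p\ge3$.
\end{remark}

\subsubsection{Paving}

\begin{theorem}\label{thm:pave}
For $n^{-1/2+\gamma}\le\eps\le\eps_p$,
\[
\frac{c\,n}{(\eps^2n\log n)^{1/(p-1)}}\le r_p(n,\eps)\le\frac{C\,n}{(\eps^2n\log n)^{1/(p-1)}} .
\]
The upper bound also holds for $\eps_p<\eps\le1$.
\end{theorem}

For example, $r_3(n,\eps)$ is of order $\eps^{-1}\sqrt{n/\log n}$, whereas $r_2(n,\eps)=O(\eps^{-2})$.

\begin{remark}
Symmetric zero-diagonal tensors are the same as homogeneous multilinear polynomials. By Banach's theorem, the norm of such a tensor is the maximum modulus of the polynomial on the unit sphere. So $m_p(n,\eps)$ is also the order of the number of variables that one can always keep, setting the others to zero, while reducing this maximum by the factor $\eps$.
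\end{remark}

\begin{remark}
We do not determine the constants, and we do not treat $\eps=n^{-1/2+o(1)}$. For fixed $\eps\in(\eps_p,1)$ we obtain only a polynomial lower bound, which follows from $r_p(n,\eps)^s\ge r_p(n,\eps^s)$. Our results do not improve the known bounds for matrices.
\end{remark}

\subsection{Related Work}

\subsubsection{Submatrix Selection and Paving}

Bourgain and Tzafriri \cite{BT} proved that a zero-diagonal matrix has a principal submatrix of side $c\eps^2n$ and relative norm at most $\eps$. Cai, Xu and Xu \cite{CXX} obtained an explicit bound of this order for arbitrary square matrices by selecting rows and columns separately. Theorem \ref{thm:select} gives the analogue of both statements. Marcus, Spielman and Srivastava \cite{MSS} proved that $r_2(n,\eps)$ is bounded in $n$. The order $\eps^{-2}$ follows from \cite{RS} and the lower bound in \cite{CEKP}. Norms of random submatrices are estimated in \cite{RV,Tr08}. That paving is not dimension-free for $p\ge3$ is only a qualitative consequence of Theorem \ref{thm:pave}. Our contribution is the exact order, which we have not found in the literature.

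\subsubsection{Random Tensors and Hypergraphs}

Norms of random tensors are studied in \cite{NDT,ZZ,BGJLR,LP,LL}. Bri\"et and Castro-Silva \cite{BC} consider random restrictions of a fixed tensor, with rank in place of the norm.

Our proofs use several known ideas. The sum $\sum_i\B_i\otimes\B_i$ in Section \ref{sec:small} is the usual relaxation of a tensor norm \cite{BM,HSS}. The induction over modes in Appendix \ref{app1} follows the pattern of \cite{KV}. The logarithm in Theorem \ref{thm:select} comes from independent sets in uncrowded hypergraphs \cite{AKPSS,DLR}. Section \ref{sec:lower} uses a multiscale form of the light--heavy decomposition of Kahn and Szemer\'edi \cite{FKS}, together with pruning as in \cite{FO}.

\section{Preliminaries}

\subsection{Notations}

Elements of $[n]^p$ are called \emph{cells}, and the $p$ positions of a cell are its \emph{modes}. A \emph{$q$-section} is the set of cells obtained by leaving $q$ modes free and fixing the other $p-q$ indices in $[n]$. A \emph{fiber} is a $1$-section. A \emph{$\rho$-random} subset of $[n]$ contains each element independently with probability $\rho$. We write $\T^{\le\eps}$ for $\T$ with all entries of modulus greater than $\eps$ replaced by zero. The norm of a matrix is its spectral norm, and $\log$ is the natural logarithm.

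\subsection{Multilinear Algebra}

Restriction does not increase the norm. If $\|\T\|\le1$, then every $2$-section of $\T$ is a matrix of norm at most $1$, and every fiber has Euclidean norm at most $1$. Consequently,
\begin{equation}\label{eq:count}
\text{a $q$-section, $q\ge1$, contains at most $n^{q-1}\tau^{-2}$ cells with $|T_e|>\tau$.}
\end{equation}

The Cauchy--Schwarz inequality gives the following bounds, and their transposes.

\begin{lemma}\label{lem:matrix}
A matrix formed by placing side by side $s$ matrices of norm at most $1$ has squared norm at most $s$. A matrix with at most $s$ nonzero entries in each row, whose columns have squared length at most $h$, has squared norm at most $sh$.
\end{lemma}

Let $V_1,\dots,V_p$ be the classes of a uniformly random $p$-coloring of $[n]$. Let $\T^\circ$ be $\T$ with all entries having a repeated index replaced by zero. A cell with distinct indices lies in $V_1\times\dots\times V_p$ with probability $p^{-p}$, and no other cell ever does. Extending restrictions by zero, we get
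\begin{equation}\label{eq:decouple}
\T^\circ=p^p\,\E\,\T[V_1,\dots,V_p].
\end{equation}

\subsection{Probabilistic and Combinatorial Tools}

\begin{lemma}[Chernoff and Bernstein inequalities \cite{Tr12}]\label{lem:conc}
Let $\mathbf X_i$ be finitely many independent random matrices, with both dimensions at most $d$ and $\|\mathbf X_i\|\le b$.
\begin{enumerate}
\item[\rm(i)] If the $\mathbf X_i$ are positive semidefinite and $\|\sum\E\mathbf X_i\|\le\mu$, then
$\Prob(\|\sum\mathbf X_i\|\ge t)\le d\,(\mathrm e\mu/t)^{t/b}$ for $t\ge\mathrm e\mu$.
\item[\rm(ii)] If $\E\mathbf X_i=0$ and both $\|\sum\E\mathbf X_i\mathbf X_i^{\rm T}\|$ and $\|\sum\E\mathbf X_i^{\rm T}\mathbf X_i\|$ are at most $v$, then
$\Prob(\|\sum\mathbf X_i\|\ge t)\le2d\exp\big(-t^2/(2v+2bt/3)\big)$.
\end{enumerate}
\end{lemma}

By (ii), the maximum modulus of at most $\mathrm e^N$ such scalar sums, $N\ge1$, has expectation $O(\sqrt{vN}+bN)$. We also use that a binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $\mathrm e^{-\mu/8}$.

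\begin{lemma}[Finner \cite{Fin}]\label{lem:finner}
Suppose that each of the events $E_1,\dots,E_J$ is determined by a subfamily of a family of independent variables, and that each variable belongs to at most $p$ of these subfamilies. Then $\Prob(\bigcap E_i)\le\prod\Prob(E_i)^{1/p}$.
\end{lemma}

A hypergraph is \emph{linear} if any two edges share at most one vertex. A set of vertices is \emph{independent} if it contains no edge.

\begin{lemma}[Duke, Lefmann and R\"odl \cite{DLR}]\label{lem:DLR}
For $p\ge3$ there are $c_p,t_p>0$ with the following property. If $t\ge t_p$, every linear $p$-uniform hypergraph with $N$ vertices and maximum degree at most $t^{p-1}$ has an independent set of size at least $c_p(N/t)(\log t)^{1/(p-1)}$.
\end{lemma}

\section{Random Restrictions of a Truncated Tensor}\label{sec:random}

In this section $\|\T\|\le1$ and $n^{-1/2+\gamma}\le\eps\le1$. Set
\begin{equation}\label{eq:param}
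\sigma=\frac{2\gamma}{p-1},\qquad\beta=\frac{\sigma}{60p},\qquad\kappa=\frac\beta p,\qquad
M=(\eps^2n)^{1/(p-1)},\qquad\rho=\frac{n^\kappa M}{n}.
\end{equation}
Then $n^\sigma\le M\le n^{1/2}$, and
\begin{equation}\label{eq:rho}
\rho^qn^{q-1}=n^{q\kappa}\eps^2M^{q-p+1}\qquad(1\le q\le p-1).
\end{equation}

The main result of this section says that, once the large entries are removed, a random subtensor has small norm even when its side exceeds $M$ by a power of $n$. In Section \ref{sec:select} this surplus is spent on avoiding the large entries.

\begin{prop}\label{prop:random}
Let $S_1,\dots,S_p$ be independent $\rho$-random subsets of $[n]$. With probability at least $1-n^{-p}$,
\[
\|\T^{\le\eps}[S_1,\dots,S_p]\|\le C\eps .
\]
\end{prop}

We give the proof at the end of the section. Put
\[
\tau=\eps n^{-\beta},\qquad m=2\rho n,\qquad D=n^{4\beta},\qquad\cR=\T^{\le\tau},\qquad\cN=\T-\cR,
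\]
and let $H$ be the support of $\cN$. By \eqref{eq:rho},
\begin{equation}\label{eq:m}
\rho m^{q-1}\le\tau^2\quad(1\le q\le p-2),\qquad\rho m^{p-2}\le2^pn^{(p-1)\kappa}\eps^2 .
\end{equation}
A cell of a section \emph{survives} if its index in each free mode $j$ belongs to $S_j$. No condition is placed on the fixed indices. We say that an event is \emph{likely} if it fails with probability $O(n^{-p-1})$.

\begin{lemma}\label{lem:sections}
There is a constant $C_0$ such that the following statements are likely to hold simultaneously.
\begin{enumerate}
\item[\rm(i)] $|S_j|\le m$ for all $j$.
\item[\rm(ii)] Every $q$-section has at most $C_0$ surviving cells of $H$ if $q\le p-2$, and at most $D$ if $q=p-1$.
\item[\rm(iii)] In every $q$-section with $q\le p-2$, the sum of $R_e^2$ over the surviving cells is at most $(C_0\log n)^q\tau^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app1}.
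\end{proof}

\subsection{The Small Entries}\label{sec:small}

\begin{lemma}\label{lem:small}
It is likely that $\|\cR[S_1,\dots,S_p]\|\le\sqrt2\,\eps$.
\end{lemma}

\begin{proof}
We expose $S_3,\dots,S_p$, then $S_2$, and finally $S_1$. At each stage we assume those statements of Lemma \ref{lem:sections} that involve only the sets already exposed. Let $\Omega=S_3\times\dots\times S_p$. For $i,j\in[n]$ put $\br_{ij}=(R_{i,j,\alpha})_{\alpha\in\Omega}$. Let $\B_i$ be the matrix with rows $\br_{ij}^{\rm T}$, $j\in S_2$.

\emph{Step 1: the norms of the $\B_i$.} Fix $i$. The matrix $(T_{i,j,\alpha})_{j\in[n],\alpha\in\Omega}$ consists of at most $m^{p-3}$ matrices of norm at most $1$, placed side by side. The corresponding matrix of $\cN$ has at most $C_0$ nonzero entries in each row, and its columns have length at most $1$. Apply Lemma \ref{lem:matrix} to $\cR=\T-\cN$, and then repeat the argument with the first two modes exchanged. This gives
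\begin{equation}\label{eq:gram}
\Big\|\sum_{j\in[n]}\br_{ij}\br_{ij}^{\rm T}\Big\|\le Cm^{p-3}\ \text{ for all }i,\qquad
\Big\|\sum_{i\in[n]}\br_{ij}\br_{ij}^{\rm T}\Big\|\le Cm^{p-3}\ \text{ for all }j.
\end{equation}
We have $\B_i^{\rm T}\B_i=\sum_{j\in S_2}\br_{ij}\br_{ij}^{\rm T}$. By \eqref{eq:gram} and \eqref{eq:m}, the mean of this sum over $S_2$ has norm at most $C\tau^2$. By Lemma \ref{lem:sections}(iii), each term has norm at most $(C_0\log n)^{p-2}\tau^2$. Lemma \ref{lem:conc}(i) therefore makes it likely that
\begin{equation}\label{eq:b}
\max_{i\in[n]}\|\B_i\|^2\le b:=n^\kappa\tau^2 .
\end{equation}

\emph{Step 2: the variances.} Now fix $S_2$ as well. Summing the second bound in \eqref{eq:gram} over $j\in S_2$ gives $\|\sum_i\B_i^{\rm T}\B_i\|\le Cm^{p-2}$.

Next consider the matrices of $\T$ and $\cN$ with rows $j\in S_2$ and columns $(i,\alpha)\in[n]\times\Omega$. The first consists of at most $m^{p-2}$ matrices of norm at most $1$. The second has at most $C_0$ nonzero entries in each column, and its rows have squared length at most $m^{p-2}$. Hence $\|\sum_i\B_i\B_i^{\rm T}\|\le Cm^{p-2}$ as well.

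\emph{Step 3: the deviation.} Let $\xi_i$ be the indicator of $i\in S_1$, and let $\mathbf X_i=(\xi_i-\rho)\B_i\otimes\B_i$. Then $\|\mathbf X_i\|\le b\le\eps^2n^{-\beta}$, and
\[
\sum_i\E\,\mathbf X_i\mathbf X_i^{\rm T}\preceq\rho b\,\Big(\sum_i\B_i\B_i^{\rm T}\Big)\otimes\mathbf I .
\]
The analogous bound holds for $\sum_i\E\,\mathbf X_i^{\rm T}\mathbf X_i$. By Step 2 and \eqref{eq:m}, we may take $v=C\rho m^{p-2}b\le C\eps^4n^{-\beta}$ in Lemma \ref{lem:conc}(ii). So it is likely that $\|\sum_i\mathbf X_i\|\le\eps^2$.

\emph{Step 4: the mean.} Let $\y_2,\dots,\y_p$ be unit vectors supported on $S_2,\dots,S_p$. Put $\mathbf w=\y_3\otimes\dots\otimes\y_p$ and $f_i=\y_2^{\rm T}\B_i\mathbf w$. Then
\[
\sum_{i\in S_1}f_i^2=\rho\sum_{i\in[n]}f_i^2+(\y_2\otimes\y_2)^{\rm T}\Big(\sum_i\mathbf X_i\Big)(\mathbf w\otimes\mathbf w)\le\rho\sum_{i\in[n]}f_i^2+\eps^2 .
\]
Write $f_i=g_i-h_i$, where $g_i$ and $h_i$ are defined like $f_i$ from $\T$ and $\cN$. Since $\|\T\|\le1$, we have $\sum g_i^2\le1$. Let $\mathbf u=\y_2\otimes\mathbf w$. Each $h_i$ is a sum of at most $D$ nonzero terms, so
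\[
\sum_ih_i^2\le D\sum_\omega\mathbf u(\omega)^2\sum_iN_{i,\omega}^2\le D .
\]
By \eqref{eq:rho} with $q=1$, it follows that
\[
\rho\sum_if_i^2\le2\rho(1+D)\le4n^{5\beta-\sigma}\eps^2\le\eps^2 .
\]
Thus $\sum_{i\in S_1}f_i^2\le2\eps^2$ for all $\y_2,\dots,\y_p$, which proves the lemma.
\end{proof}

\subsection{The Intermediate Entries}

Let $G$ be the $p$-partite hypergraph whose vertex classes are disjoint copies of $S_1,\dots,S_p$ and whose edges are the cells of $H$ in $S_1\times\dots\times S_p$. Under Lemma \ref{lem:sections}(ii), the degrees of $G$ are at most $D$, and any two vertices lie together in at most $C_0$ edges.

\begin{lemma}\label{lem:sparse}
There is a constant $d$ for which the following is likely. Every nonempty set $U$ of at most $n^{13\beta}$ vertices of $G$ has a vertex that lies in fewer than $d$ edges contained in $U$.
\end{lemma}
\begin{proof}
See Appendix \ref{app2}.
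\end{proof}

\begin{lemma}\label{lem:mid}
It is likely that $\sum_{e\in G}\prod_j|\x_j(e_j)|\le C$ for all unit vectors $\x_1,\dots,\x_p$.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas \ref{lem:sections} and \ref{lem:sparse}. Call a vertex $i\in S_j$ \emph{large} if $|\x_j(i)|>1/D$. Since $p\ge3$, the edges with no large vertex contribute at most
\[
\frac1D\sum_{e\in G}|\x_1(e_1)\x_2(e_2)|\le\frac1{2D}\sum_{e\in G}\big(\x_1(e_1)^2+\x_2(e_2)^2\big)\le1 .
\]

There are at most $pD^2$ large vertices. The remaining edges therefore lie in a set $U$ of at most $p^2D^3\le n^{13\beta}$ vertices. Repeatedly remove from $U$ a vertex of degree less than $d$, and assign to it the edges that disappear with it. By the Cauchy--Schwarz inequality, the edges assigned to vertices of $S_j$ contribute at most
\[
\Big(d\sum_i\x_j(i)^2\Big)^{1/2}\Big(\sum_{e\in G}\prod_{l\ne j}\x_l(e_l)^2\Big)^{1/2}\le\sqrt{dC_0},
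\]
because a fiber contains at most $C_0$ edges. The total is at most $1+p\sqrt{dC_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
The tensor $\T^{\le\eps}-\cR$ is supported on $H$, and its entries have modulus at most $\eps$. By Lemma \ref{lem:mid}, it is likely that its restriction has norm at most $C\eps$. Adding the bound of Lemma \ref{lem:small} completes the proof.
\end{proof}

\section{Subtensor with Small Spectral Norm: Proof of Theorem \ref{thm:select}}\label{sec:select}

We keep the parameters \eqref{eq:param}. The next lemma combines Proposition \ref{prop:random} with a choice of indices that avoids every large entry.

\begin{lemma}\label{lem:select}
Let $\T$ be zero-diagonal with $\|\T\|\le1$, and let $n^{-1/2+\gamma}\le\eps\le1$. There is a set $S$ with $|S|\ge c\,m_p(n,\eps)$ and $\|\T[S]\|\le C\eps$.
\end{lemma}

\begin{proof}
Let $W$ be a $\rho$-random set, and let $V_1,\dots,V_p$ be an independent random coloring as in \eqref{eq:decouple}. Given the coloring, the sets $W\cap V_j$ have the same joint law as the sets $S_j\cap V_j$, with $S_j$ as in Proposition \ref{prop:random}. Every restriction of $\T^{\le\eps}$ has norm at most $n^{p/2}$. Hence \eqref{eq:decouple} gives
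\begin{equation}\label{eq:EW}
\E\,\|\T^{\le\eps}[W]\|\le p^p\big(C\eps+n^{-p/2}\big)\le C_1\eps .
\end{equation}

Let $F$ be the $p$-uniform hypergraph on $[n]$ with an edge $\{e_1,\dots,e_p\}$ whenever $|T_e|>\eps$. Put $t=n^\kappa$. By \eqref{eq:count} and \eqref{eq:rho}, the expected number of edges inside $W$ is at most
\[
\rho^pn^{p-1}\eps^{-2}=\rho n\,t^{p-1}.
\]
For $2\le q\le p-1$, a set of $q$ vertices lies in at most $p!\,n^{p-q-1}\eps^{-2}$ edges. So the expected number of pairs of edges inside $W$ that share at least two vertices is at most
\[
\rho n\,t^{p-1}\cdot2^pp!\sum_{q=2}^{p-1}\rho^{p-q}n^{p-q-1}\eps^{-2}\le C\rho n\cdot n^{2\beta-\sigma}=o(\rho n).
\]

By Markov's inequality, \eqref{eq:EW} and the concentration of $|W|$, some set $W$ has all of the following properties:
\begin{itemize}
\item $|W|\ge\rho n/2$ and $\|\T^{\le\eps}[W]\|\le4C_1\eps$;
\item $W$ contains at most $4\rho n\,t^{p-1}$ edges;
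\item $W$ contains at most $\rho n/16$ pairs of edges that share two or more vertices.
\end{itemize}
Delete one shared vertex from each such pair. Also delete the vertices whose degree in $W$ exceeds $32p\,t^{p-1}$, of which there are at most $\rho n/8$. At least $\rho n/4$ vertices remain. They span a linear hypergraph of maximum degree at most $(32pt)^{p-1}$. By Lemma \ref{lem:DLR}, they contain an independent set $S$ with
\[
|S|\ge c\,\frac{\rho n}{t}(\log t)^{1/(p-1)}=c\,M(\kappa\log n)^{1/(p-1)} .
\]
Since $S$ contains no edge of $F$, we have $\T[S]=\T^{\le\eps}[S]$. This is a restriction of $\T^{\le\eps}[W]$, so its norm is at most $4C_1\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
For (i), apply Lemma \ref{lem:select} with $\gamma/2$ in place of $\gamma$, and with $\eps$ divided by the resulting constant $C$.

For (ii), equation \eqref{eq:decouple} shows that $\|\T^\circ\|\le p^p$. Apply (i) to $p^{-p}\T^\circ$, with $p^{-p}\eps$ and $\gamma/2$. This gives a set $S$ with $|S|\ge c\,m_p(n,\eps)$ and $\|\T^\circ[S]\|\le\eps$. Choose disjoint sets $S_1,\dots,S_p\subset S$ of size $\lfloor|S|/p\rfloor$. Then $\T[S_1,\dots,S_p]$ is a restriction of $\T^\circ[S]$.
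\end{proof}

\section{An Extremal Tensor: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $1\le K\le n^{1-2\gamma}$ and $L=\lceil4pK\rceil$. Let $H_0$ contain each cell independently with probability $K/n$. Let $H_1$ be the set of cells $e\in H_0$ such that $e_1<\dots<e_p$ and each of the $p$ fibers through $e$ contains at most $L$ cells of $H_0$. Take independent uniform signs $s_e$, $e\in[n]^p$. Let $\cG$ be the tensor with entries $s_e$ on $H_1$ and zero elsewhere.

\subsection{Estimation of the Norm}

\begin{lemma}\label{lem:norm}
With probability at least $1/2$ we have $\|\cG\|\le C_*\sqrt K$, where $C_*\ge1$ depends only on $p$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $p$. For integers $0\le a\le\log_2n$ put
\[
\ell_a=\log(\mathrm en/2^a),\qquad N_a=2^a\ell_a,\qquad\zeta_a=(2^a/n)^{1/2},\qquad\theta_a=\frac K{n\zeta_a}.
\]
Note that $N_a\ge N_0=\log(\mathrm en)$ and $\sum_{a'\le a}N_{a'}\le4N_a$.

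\emph{Step 1: discretization.} A \emph{step vector} is given by the following data:
\begin{itemize}
\item a partition of $[n]$ into \emph{levels} $I_a$ with $|I_a|\le2^a$;
\item powers of two $u_a\in[1/n,1]$ with $\sum_a2^au_a^2\le20$;
\item a sign for each coordinate.
\end{itemize}
Its coordinates on $I_a$ are $\pm u_a$, so its squared length is at most $20$.

Let $\x$ be a unit vector, with ordered moduli $x_1^*\ge x_2^*\ge\cdots$. Let $I_a$ hold the coordinates whose rank lies in $[2^a,2^{a+1})$. Round $\max(x^*_{2^a},1/n)$ up to a power of two $u_a$. Since $\sum_a2^a(x^*_{2^a})^2\le3$, these data are admissible, and $\x$ is a convex combination of the resulting step vectors. It therefore suffices to bound $\cG(\x_1,\dots,\x_p)$ for step vectors $\x_1,\dots,\x_p$. We denote their level values by $u_{j,a}$.

Let $E(j,a)$ be the set of cells $e$ for which the largest of the levels of $e_1,\dots,e_p$ is $a$, and $j$ is the first mode attaining it. These sets partition $[n]^p$. For $e\in E(j,a)$ write
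\[
x_e=\prod_l\x_l(e_l),\qquad w_e=\prod_{l\ne j}\x_l(e_l),
\]
so that $|x_e|=u_{j,a}|w_e|$. Call $e$ \emph{heavy} if $w_e^2>\theta_a$, and \emph{light} otherwise.

The set $E(j,a)$, and the numbers $x_e$ and $w_e$ on it, depend only on the data of the $p$ vectors at levels at most $a$. For one vector and one level $a'$, the set, the signs and the value can each be chosen in at most $\mathrm e^{N_{a'}}$ ways. So there are at most $\mathrm e^{12pN_a}$ possibilities for these data.

\emph{Step 2: heavy cells.} Fix $j$, $a$ and the data. At most $20^p/\theta_a$ tuples $(e_l)_{l\ne j}$ satisfy $w_e^2>\theta_a$, and $e_j$ has at most $2^a$ values. The expected number of heavy cells of $E(j,a)$ in $H_0$ is thus at most $20^p2^a\zeta_a$. Let $C_2=\mathrm e^220^p$. By Lemma \ref{lem:conc}(i), this number exceeds $C_22^a$ with probability at most
\[
(\zeta_a/\mathrm e)^{C_22^a}\le\mathrm e^{-C_2N_a/2}.
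\]
By a union bound, with probability $1-o(1)$ this happens for no $j$, no $a$ and no data.

A fiber contains at most $L$ cells of $H_1$. Hence, for each $j$, the heavy cells of $H_1$ in all the sets $E(j,a)$ together contribute at most
\[
\Big(\sum_aC_22^au_{j,a}^2\Big)^{1/2}\Big(\sum_{e\in H_1}\prod_{l\ne j}\x_l(e_l)^2\Big)^{1/2}\le(20^pC_2L)^{1/2}\le C\sqrt K .
\]

\emph{Step 3: light cells.} Let $Y_{j,a}$ be the maximum, over the data, of $|\sum s_ex_e|$, where the sum runs over the light cells of $E(j,a)$ in $H_1$. Define $Y'_{j,a}$ in the same way with $H_0$ in place of $H_1$. Condition on $H_0$ and average over the signs on $H_0\setminus H_1$. Jensen's inequality then gives $\E Y_{j,a}\le\E Y'_{j,a}$.

For fixed data, the sum in $Y'_{j,a}$ has independent centered terms. Its variance is at most $20^pK/n$, and each term has modulus at most $(20\cdot2^{-a}\theta_a)^{1/2}$. Bernstein's inequality gives
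\[
\E Y'_{j,a}\le C\Big(\sqrt{KN_a/n}+N_a\sqrt{2^{-a}\theta_a}\Big)=C\sqrt K\Big(\zeta_a\sqrt{\ell_a}+\ell_a\sqrt{\zeta_a}\Big).
\]
With $s=\lfloor\log_2n\rfloor-a$ we have $\zeta_a\le2^{-s/2}$ and $\ell_a\le s+2$. Therefore $\sum_{j,a}\E Y_{j,a}\le C\sqrt K$. Markov's inequality and Step 2 complete the proof.
\end{proof}

\subsection{Every Large Box Contains an Entry}

Put $k=\lceil(20p^2n\log n/K)^{1/(p-1)}\rceil$, so that $k\ge n^\sigma$. An \emph{ordered box} is a set $Q=Q_1\times\dots\times Q_p$ with $|Q_j|=k$ and $\max Q_j<\min Q_{j+1}$ for all $j$.

\begin{lemma}\label{lem:box}
With probability $1-o(1)$, every ordered box meets $H_1$.
\end{lemma}

\begin{proof}
Fix $Q$ and let $J=\lceil4p^2k\log n\rceil$. Then $Jpk\le k^p/2$ and $2J\le k^pK/(2n)$. Go through the cells of $Q$ in a fixed order. Skip a cell if it shares a fiber with a cell already selected. Otherwise examine it, and select it if it belongs to $H_0$. Stop when $J$ cells have been selected.

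At most $Jpk$ cells are skipped. So if fewer than $J$ cells are selected, the first $\lceil k^p/2\rceil$ examinations gave fewer than $J$ successes. This has probability at most $\mathrm e^{-J/4}$.

Condition on a run that selects $J$ cells. No other examined cell on a fiber through a selected cell $e$ belongs to $H_0$. Hence $e\notin H_1$ only if the fibers through $e$ contain at least $L$ unexamined cells of $H_0$. By Markov's inequality, this event has probability at most $pK/L\le1/4$. Each fiber contains at most one selected cell, so an unexamined cell affects at most $p$ of these $J$ events. Lemma \ref{lem:finner} now yields
\[
\Prob(Q\cap H_1=\emptyset)\le\mathrm e^{-J/4}+4^{-J/p}\le2\mathrm e^{-J/(2p)}\le2n^{-2pk}.
\]
There are at most $n^{pk}$ ordered boxes, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set $\eps_p=1/(2\,p!\,C_*)$ and $K=(\eps_p/\eps)^2$. Fix an outcome for which the conclusions of Lemmas \ref{lem:norm} and \ref{lem:box} both hold. Let $\T$ be $2\eps$ times the sum of the $p!$ tensors obtained from $\cG$ by permuting its modes. Then $\T$ is symmetric and zero-diagonal, and
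\[
\|\T\|\le2\eps\,p!\,C_*\sqrt K=1 .
\]
Since $H_1$ contains only increasing tuples, no cancellation occurs, and $|T_e|=2\eps$ for $e\in H_1$.

Suppose that $|S_j|\ge pk$ for all $j$. Scan $[n]$ from left to right. As soon as some unused set $S_j$ has had $k$ elements since the last cut, record those elements, mark $S_j$ as used, and make a cut. Each round consumes at most $k$ elements of every unused set, so all $p$ rounds can be completed. The recorded sets form an ordered box whose sides lie in $S_1,\dots,S_p$, taken in some order. This box meets $H_1$. By symmetry, $\T[S_1,\dots,S_p]$ has an entry of modulus $2\eps$. Finally, $pk\le C\,m_p(n,\eps)$.
\end{proof}

\section{The Paving Number: Proof of Theorem \ref{thm:pave}}

\begin{proof}[Proof of Theorem \ref{thm:pave}]
For the tensor of Theorem \ref{thm:lower}, every block $S$ with $\|\T[S]\|\le\eps\|\T\|$ has fewer than $C\,m_p(n,\eps)$ elements. This proves the lower bound.

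For the upper bound, let $\T$ be zero-diagonal with $\|\T\|=1$. Put $n_1=n^{\gamma/2}\eps^{-2}$. Suppose that $n'\ge n_1$ indices have not yet been placed in a block. Then $\eps\ge(n')^{-1/2+\gamma/4}$ and $\log n'\ge(\gamma/2)\log n$. Apply Theorem \ref{thm:select}(i), with $\gamma/4$, to the restriction of $\T$ to these indices. It supplies a block of norm at most $\eps$ and size at least $c(\eps^2n'\log n)^{1/(p-1)}$. Remove this block and repeat. When fewer than $n_1$ indices remain, make each of them a block. These blocks have norm zero.

Let $\Phi=n/m_p(n,\eps)$. While $2^{-s-1}n<n'\le2^{-s}n$, we create at most $1+C\,2^{-s(p-2)/(p-1)}\Phi$ blocks. Summing over $s$ gives at most $C\Phi+C\log n+n_1$ blocks in all. Since $(p-2)/(p-1)\ge1/2$ and $\eps^2n\ge n^{2\gamma}$,
\[
\Phi=\eps^{-2}(\eps^2n)^{(p-2)/(p-1)}(\log n)^{-1/(p-1)}\ge\frac{\eps^{-2}n^\gamma}{\sqrt{\log n}}\ge n_1+\log n .
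\]
The number of blocks is therefore at most $C\Phi$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:sections}}\label{app1}

\begin{proof}
Part (i) follows from the Chernoff bound, because $\rho n\ge n^\sigma$. For the other parts, note that there are at most $(n+1)^p$ sections.

(ii) By \eqref{eq:count} and \eqref{eq:rho}, the expected number of surviving cells of $H$ in a $q$-section is at most
\begin{equation}\label{eq:mu}
\mu_q:=\rho^qn^{q-1}\tau^{-2}\le n^{3\beta}M^{q-p+1}.
\end{equation}
Thus $\mu_q\le n^{-\sigma/2}$ for $1\le q\le p-2$, and $\mu_{p-1}\le n^{3\beta}$.

Call a family of cells in the section \emph{separated} if no two of them agree in any free mode. The cells of such a family survive independently. So a separated family of $t$ surviving cells of $H$ exists with probability at most $\mu_q^t/t!$. Take
\[
t_q=\lceil10p/\sigma\rceil\quad(q\le p-2),\qquad t_{p-1}=\lceil\mathrm e^2n^{3\beta}\rceil .
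\]
It is then likely that no $q$-section has such a family of size $t_q$.

Let $b_q$ be the largest number of surviving cells of $H$ in a $q$-section. Every such cell agrees in some free mode with a member of a maximal separated family. Hence $b_q\le q\,t_q\,b_{q-1}$. Since $b_0\le1$, we obtain $b_q\le C_0$ for $q\le p-2$, and $b_{p-1}\le Cn^{3\beta}\le D$.

(iii) We use induction on $q$. The case $q=0$ is the bound $|R_e|\le\tau$. Fix a $q$-section and one of its free modes $j$. Condition on the sets $S_l$, $l\ne j$. Assume that they satisfy (i), and that the bound holds for the $n$ sections obtained by also fixing the index in mode $j$. These assumptions do not involve $S_j$.

The sum to be estimated is now a sum of $n$ independent terms in $[0,b]$, where $b=(C_0\log n)^{q-1}\tau^2$. Every fiber in mode $j$ has squared length at most $1$. By \eqref{eq:m}, the mean of the sum is therefore at most $\rho m^{q-1}\le\tau^2\le b$. By Lemma \ref{lem:conc}(i), the sum exceeds $C_0b\log n$ with probability at most $n^{-5p}$, provided that $C_0$ is large. A union bound over the sections finishes the proof.
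\end{proof}

\subsection{Proof of Lemma \ref{lem:sparse}}\label{app2}

\begin{proof}
Let $\eta=\sigma/64$. Say that a set $U$ of vertices is \emph{generated} if it has a subset $Z$ with $|Z|\le2\eta|U|$ such that every vertex of $U\setminus Z$ forms a cell of $H$ with $p-1$ vertices of $Z$.

We first show that small generated sets are unlikely. Let $v\le n^{13\beta}$ and $z\le2\eta v$. There are at most $(pn)^z$ choices for a set $Z$ of size $z$. By \eqref{eq:count}, each of them leaves at most $pv^{p-1}\tau^{-2}$ candidates for the vertices of $U\setminus Z$. Each candidate belongs to $G$ with probability $\rho$, independently of the others. By \eqref{eq:mu},
\[
pv^{p-1}\rho\tau^{-2}\le n^{13p\beta-\sigma/2}\le n^{-\sigma/4}.
\]
So $G$ contains a generated set of size $v$ with probability at most
\[
(v+1)(pn)^{2\eta v}n^{-\sigma v/8}\le(v+1)\,n^{-\sigma v/16}.
\]
For a suitable constant $v_0$, it is thus likely that $G$ has no generated set whose size lies in $[v_0,n^{13\beta}]$.

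Assume this, together with Lemma \ref{lem:sections}(ii). Suppose that $U$ is nonempty, that $|U|\le n^{13\beta}$, and that every vertex of $U$ lies in at least $d$ edges contained in $U$. Any two vertices lie together in at most $C_0$ edges. Hence $|U|\ge d/C_0$. By greedy choice, each $u\in U$ also lies in at least $d/(pC_0)$ edges inside $U$ that are pairwise disjoint apart from $u$.

Let $Z_0$ contain each vertex of $U$ independently with probability $\eta$. Let $Z_1$ be the set of $u\in U$ for which no edge through $u$ has all of its other vertices in $Z_0$. Then
\[
\Prob(u\in Z_1)\le(1-\eta^{p-1})^{d/(pC_0)} .
\]
Choose the constant $d\ge C_0v_0$ so large that this is at most $\eta$. Some outcome then has $|Z_0\cup Z_1|\le2\eta|U|$. The set $Z=Z_0\cup Z_1$ shows that $U$ is generated, and $|U|\ge v_0$. This is a contradiction.
\end{proof}

\end{document}
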